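\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\begin{document}
\begin{frontmatter}
\title{On Court\`es' classification of open normal subgroups of parahorics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be an unramified quasi-simple group over a complete discretely valued
field $F$. A theorem of Court\`es describes each open normal pro-nilpotent
subgroup of a parahoric subgroup of $G(F)$, up to a subgroup of a torus, by a
point of the building, two depths and a Levi subgroup. We give a shorter proof,
which obtains the point from a single system of linear inequalities and treats
all subgroups and all parahorics at once. We also show that the statement is
false in two families of cases allowed by its hypotheses, with residue fields of
$4$ and $9$ elements. Our proof covers all the other cases.
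\end{abstract}
\begin{keyword}
Parahoric subgroups \sep normal subgroups \sep affine roots \sep linear inequalities
\MSC 20G25 \sep 20E07 \sep 17B22
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $F$ be a field, complete for a normalized discrete valuation $v_F$. We write
$\mathcal O$ for its valuation ring, $\varpi$ for a uniformizer, $K$ for the
residue field and $p$ for the characteristic of $K$.

Let $G$ be a connected reductive $F$-group which is unramified, that is,
quasi-split and split by an unramified extension. Fix a maximal split torus $S$,
with centralizer $T$ and root system $\Phi$, and let $P_T$ be the parahoric
subgroup of $T(F)$. We suppose $G$ quasi-simple, in the sense that $\Phi$ is
irreducible; $\Phi$ need not be reduced.

Let $\mathcal A$ be the apartment of $S$ in the reduced building $\mathcal B$.
With a hyperspecial point as origin, the affine roots are the functions
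$a=\alpha+n$ on $\mathcal A$, where $\alpha\in\Phi$ and $n\in\mathbb Z$; we call
$\alpha$ the gradient of $a$. To each root $\alpha$ are attached an unramified
extension $F_\alpha$ of $F$, with valuation ring $\mathcal O_\alpha$ and residue
field $K_\alpha$, a map $u_\alpha$ from $F_\alpha$ to the root subgroup
$U_\alpha(F)$, and a character $\chi_\alpha:P_T\to\mathcal O_\alpha^*$ such that
$tu_\alpha(z)t^{-1}=u_\alpha(\chi_\alpha(t)z)$. We set
\[X_{\alpha+n}=u_\alpha(\varpi^n\mathcal O_\alpha).\]

For $x\in\mathcal A$ and $r>0$, let $U_{x,r}$ be the group generated by the
$X_a$ with $a(x)\geq r$. Let $B(x,r)$ be the set of $y\in\mathcal B$ such that,
in an apartment through $x$ and $y$, no root exceeds $r$ on $y-x$. As in
\cite{co}, $G_{x,r}$ denotes the pointwise fixer of $B(x,r)$ in the group $G^0$
generated by the parahoric subgroups. For a Levi subgroup $M\supset T$, with root
system $\Phi_M$, the corresponding groups are written $U_{M,x,r}$ and $M_{x,r}$.

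Such filtrations go back to Prasad and Raghunathan \cite{pr} and to Moy and
Prasad \cite{mp}. Court\`es \cite[Theorem 1.2]{co} used them to classify the open
normal pro-nilpotent subgroups of parahorics, under the following hypotheses:
\begin{itemize}
\item[(G1)] $\Phi$ is simply-laced if $p=2$, and is not of type $G_2$ if $p=3$;
\item[(G2)] if $p=2$, then $2$ is a uniformizer of $F$ and $K$ is perfect;
\item[(G3)] $|K|\geq4$; $\Phi$ is not of type $A_2$ if $|K|=4$, and not of type
$A_1$, $C_n$ or $BC_n$ if $|K|=5$.
\end{itemize}
(Perfectness is tacit in \cite{co}, where it is used in Lemma 3.3.) One more
condition is needed:
\begin{itemize}
\item[(G4)] no $K_\alpha$ has $4$ elements, and if $K_\alpha$ has $9$ elements,
then $\chi_\alpha(P_T)$ contains a non-square.
\end{itemize}
Given (G1)--(G3), this is automatic unless $|K|$ is $4$ or $9$. Among semisimple
groups it excludes exactly the split groups when $|K|=4$, and the groups
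$Sp_{2n}$, $n\geq1$, when $|K|=9$. We show in the last section that the
classification is false in every case which (G4) excludes.

Let $A$ be a facet, which we may take in $\mathcal A$, and let $G_A$ be its
parahoric subgroup. Throughout, $H$ is an open normal pro-nilpotent subgroup of
$G_A$, and $f_H(\alpha)$ is the least $n$ such that $X_{\alpha+n}\subset H$.
Products over $\Phi$ are taken in any order in which $2\alpha$, when it is a
root, comes just after $\alpha$. The first step is a decomposition of $H$.

\begin{propo}\label{dec}
Under (G1)--(G4), $H=(H\cap P_T)\prod_{\alpha\in\Phi}X_{\alpha+f_H(\alpha)}$.
\end{propo}

The second step determines $f_H$ and gives Court\`es' theorem.

\begin{theo}\label{main}
Under (G1)--(G4), there are $x\in A$ and $r>0$ for which one of the following
holds:
\begin{itemize}
\item $U_{x,r}\subset H\subset G_{x,r}$;
\item $U_{x,r'}U_{M,x,r}\subset H\subset G_{x,r'}M_{x,r}$, for some $r'>r$ and
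some proper Levi subgroup $M\supset T$.
\end{itemize}
More precisely, $H$ is $(H\cap P_T)U_{x,r}$ in the first case and
$(H\cap P_T)U_{x,r'}U_{M,x,r}$ in the second.
\end{theo}

In \cite{co} the point $x$ is only placed in the closure of $A$.

The proof in \cite{co}, the only earlier one we know, separates three kinds of
functions $f_H$. For two of them it constructs one point for $M$ and another for
$G$, and then shows that they can be chosen equal. A further argument passes from
Iwahori subgroups to general parahorics. Here all the conditions on $x$,
including $x\in A$, form one linear system. Its possible obstructions are minimal
families of affine roots with constant sum, which we call cycles. One comparison
between cycles (Proposition \ref{comp}) then gives $r$, $r'$ and $M$, and shows
that the system can be solved.

No result of \cite{co} is assumed, but several ideas come from there: the
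division into two steps, the passage to simply-laced root systems, the comparison
of zero-sum families with orthogonality in the case of equality, and the use of
extremal families to define $M$. For pure cycles, Proposition \ref{comp} is
essentially \cite[Proposition 5.1]{co}. What we add is its extension to all
cycles, which both allows a short induction and removes the case analysis.
Smaller borrowings are marked where they occur.

In type $A$ the combinatorics is closely related to Tucker's characterization of
unit circular-arc graphs \cite{tu}. Our three kinds of terms correspond to the
three kinds of edges in the synthetic graphs of Pirlot \cite{pi} and Soulignac
\cite{so}. Lemma \ref{pure} has a counterpart in \cite[Section 4]{so}, and
non-orthogonality of cycles plays the part of the common vertex in the criterion
of Soulignac and Terlisky \cite{sot}. The analogue for finite root systems is
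Shi's bijection between ideals of positive roots and dominant regions \cite{shi}.
A similar splitting into orthogonal parts of opposite signs occurs for biclosed
sets of affine roots \cite{bs}.

\section{Generalities}

The facts recalled in the first two subsections are standard; see
\cite[I.6.4 and II.4.1]{bt}, \cite[Section 2]{mp} and \cite[Chapter 13]{kp}.

\subsection{Root subgroups}\label{roots}

The maps $u_\alpha$ come from a Chevalley--Steinberg system. The set $X_a$ fixes
the half-apartment $a\geq0$, and we have $F_{-\alpha}=F_\alpha$ and
$\chi_{-\alpha}=\chi_\alpha^{-1}$. For $z\neq0$, we call the affine root
$\alpha+v_F(z)$ the {\em level} of $u_\alpha(z)$.

If $2\alpha\notin\Phi$, then $u_\alpha$ is an isomorphism onto $U_\alpha(F)$, and
there is a homomorphism $SL_2(F_\alpha)\to G(F)$ which restricts to $u_\alpha$
and $u_{-\alpha}$ on the upper and lower unipotent matrices. In particular
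$\chi_\alpha(P_T)$ contains the squares of $\mathcal O_\alpha^*$.

If $2\alpha\in\Phi$, then $p\neq2$ by (G1), and $F_\alpha/F_{2\alpha}$ is
quadratic, with conjugation $z\mapsto\bar z$. Each element of $U_\alpha(F)$ is
uniquely of the form $u_\alpha(z)u_{2\alpha}(w)$, the second factor is central in
$U_\alpha(F)$, and
\[u_\alpha(z)u_\alpha(z')=u_\alpha(z+z')\,u_{2\alpha}(\eta(z\bar z'-\bar zz'))\]
for a unit $\eta$ with $\bar\eta=-\eta$. The torus of $SU_3$ shows that
$\chi_\alpha(P_T)$ contains $z^2/\bar z$ for all $z\in\mathcal O_\alpha^*$.

If $\Phi$ is simply-laced, all the $F_\alpha$ can be identified with one field,
and the simply connected cover of the derived group of $G$ is the Weil
restriction of a split group over that field. We put $k=K_\alpha$ in this case,
and $k=K$ otherwise. For $\gamma\in\Phi$ and $z\in k^*$, the coroot $\gamma^\vee$
applied to a lift of $z$ gives an element of $P_T$, which we write
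$\gamma^\vee(z)$. It acts on each $K_\alpha$ by
$z^{\langle\alpha,\gamma^\vee\rangle}$. Conditions (G1), (G3) and (G4) give
$|k|\geq5$.

\subsection{Filtrations}\label{filt}

Let $C$ be an alcove of $\mathcal A$, let $I$ be its Iwahori subgroup and $I^+$
the pro-unipotent radical of $I$. The elements of $I$ are the products
\[t\prod_{\alpha\in\Phi}u_\alpha(z_\alpha)\]
in which $t\in P_T$ and each nontrivial $u_\alpha(z_\alpha)$ has a level positive
on $C$. The expression is unique, and we call the $u_\alpha(z_\alpha)$ the
coordinates. For a Levi subgroup $M\supset T$, the products with $z_\alpha=0$
outside $\Phi_M$ make up $I\cap M(F)$, an Iwahori subgroup of $M(F)$.

For $y\in\overline C$ and $s>0$, let $P_{y,s}$ be the Moy--Prasad group. It is
normal in $I$ and equals $T_sU_{y,s}$, where $T_s$ is the congruence subgroup of
$P_T$ of level $\lceil s\rceil$. It consists of the products above in which
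$t\in T_s$ and all levels are at least $s$ at $y$. We have
$[P_{y,s},P_{y,s'}]\subset P_{y,s+s'}$. We write $P_{y,s+}$ for the union of the
$P_{y,s'}$ with $s'>s$; for $y\in C$, $P_{y,0+}=I^+$.

Take $y\in C$ at which distinct affine roots have distinct values, and number the
distinct groups $P_{y,s}$ as $I^+=I_1\supset I_2\supset\cdots$. They form a basis
of neighborhoods of $1$, and $V_n=I_n/I_{n+1}$ is central in $I^+/I_{n+1}$. By
the {\em factors} of $I$ we mean $P_T$ and the groups $I\cap U_\alpha(F)$ with
$\alpha/2\notin\Phi$. For each $n$, exactly one factor $Y$ {\em covers} $V_n$, in
the sense that $Y\cap I_n$ maps onto $V_n$; the others meet $I_n$ inside
$I_{n+1}$. As a $P_T$-module, $V_n$ is trivial if $Y=P_T$, and is $K_\alpha$ or
$K_{2\alpha}$ if $Y=I\cap U_\alpha(F)$.

\subsection{Commutators}

The next lemma is also well known. The choice of absolute roots in its proof
follows \cite[Lemma 5.2]{co}.

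\begin{lemme}\label{comm}
Assume (G1). Let $a,c$ be affine roots positive on $C$ whose sum is an affine
root. Some commutator of an element of $X_a$ with an element of $X_c$ has a
coordinate of level $a+c$.
\end{lemme}

Let $\alpha,\gamma$ be the gradients, and $V(a)=P_{y,a(y)}/P_{y,a(y)+}$ with $y$
as above. We must see that the $K$-bilinear commutator map
$V(a)\times V(c)\to V(a+c)$ is nonzero, and we may check this over an unramified
splitting field. There $V(a)$ becomes a sum of lines indexed by the absolute
roots $\tilde\alpha$ restricting to $\alpha$, and the map is given by Chevalley's
structure constants, which are units by (G1). So it is enough to find
$\tilde\alpha,\tilde\gamma$ whose sum is a root.

A relative root is the average of the absolute roots restricting to it. If
$(\alpha,\gamma)<0$, some $(\tilde\alpha,\tilde\gamma)$ is therefore negative,
and $\tilde\alpha+\tilde\gamma$ is a root. Otherwise $\delta=\alpha+\gamma$
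satisfies $(\delta,\gamma)>0$. Then some $(\tilde\delta,\tilde\gamma)$ is
positive, and we take $\tilde\alpha=\tilde\delta-\tilde\gamma$. $\Box$

\section{Proof of Proposition \ref{dec}}

In this section (G1)--(G4) hold. Let $G_A^+$ be the pro-unipotent radical of
$G_A$.

\begin{lemme}\label{rad}
We have $H\subset P_TG_A^+$. Hence $H$ lies in the Iwahori subgroup of every
alcove of $\mathcal A$ whose closure contains $A$.
\end{lemme}

The quotient $G_A/G_A^+$ is the group of $K$-points of a quasi-split reductive
group, and the image of $H$ is a nilpotent normal subgroup of it. We use Tits'
theorem \cite{ti}: in an isotropic adjoint $K$-simple group with $|K|\geq4$, the
$K$-points of the root subgroups generate a nonabelian simple group, which is
contained in every nontrivial group of $K$-points that it normalizes. Thus $H$
has trivial image in each simple factor of the adjoint group. Its image in
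$G_A/G_A^+$ lies in the center, hence in the image of $P_T$. $\Box$

The next two lemmas describe the action of $P_T$. The first uses the computations
of \cite[Lemma 3.3]{co}.

\begin{lemme}\label{ring}
The additive span $R$ of $\chi_\alpha(P_T)$ is a dense subring of
$\mathcal O_\alpha$.
\end{lemme}

If $2\alpha\in\Phi$, the elements $z^2/\bar z$ include $-\eta$ and the units of
$\mathcal O_{2\alpha}$, and these generate $\mathcal O_\alpha$. Otherwise $R$
contains the squares of units. If $p=2$, it then maps onto $K_\alpha$ and
contains the uniformizer $2$, so it is dense. If $p\neq2$, it contains
$z=(\frac{z+1}2)^2-(\frac{z-1}2)^2$ whenever $z\not\equiv\pm1$ modulo $\varpi$.
As $|K_\alpha|\geq5$, every element of $\mathcal O_\alpha$ is a difference of two
such $z$. $\Box$

\begin{lemme}\label{mod}
The $\mathbb Z[P_T]$-modules $K_\alpha$, $\alpha\in\Phi$, are simple, nontrivial
and pairwise non-isomorphic.
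\end{lemme}

They are simple by Lemma \ref{ring}, and nontrivial because $\alpha^\vee(z)$ acts
on $K_\alpha$ by $z^2$. Suppose $K_\alpha\simeq K_\beta$ with $\beta\neq\alpha$.
Scale the isomorphism so that it sends $1$ to $1$. By Lemma \ref{ring} it is then
a field isomorphism $\varphi$, with $\varphi\circ\chi_\alpha=\chi_\beta$ modulo
$\varpi$.

Suppose $\alpha,\beta$ are not proportional, and put
$m=\langle\beta,\alpha^\vee\rangle$, $n=\langle\alpha,\beta^\vee\rangle$. For
$z\in k^*$ we have $\varphi(z^2)=z^m$ and $\varphi(z^n)=z^2$. If $m=n=0$, this
gives $z^2=1$. Otherwise it gives $z^{4-mn}=1$, with $1\leq mn\leq3$. Both
contradict $|k|\geq5$.

If $\beta=\pm2\alpha$, then $(2\alpha)^\vee(-1)$ acts by $-1$ on $K_\alpha$ and by
$1$ on $K_\beta$, while $p\neq2$. The case $\alpha=\pm2\beta$ is the same.

There remains $\beta=-\alpha$, where $\varphi$ inverts each element of the image
$Z$ of $P_T$ in $K_\alpha^*$. Then $Z$ cannot contain the multiplicative group of
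a field with more than $4$ elements, since $\varphi(z+1)=\varphi(z)+1$ would give
$z^2+z+1=0$ for all $z\neq0,-1$ in that field. This disposes of three cases:
\begin{itemize}
\item $2\alpha\in\Phi$, where $Z\supset K_{2\alpha}^*$;
\item $|K_\alpha|=5$, where (G3) provides $\gamma$ with
$\langle\alpha,\gamma^\vee\rangle=1$, so that $Z=K_\alpha^*$;
\item $|K_\alpha|=9$, where $Z=K_\alpha^*$ by (G4).
\end{itemize}
In the other cases $Z$ contains the squares, so $\varphi(z)=\pm z^{-1}$ for each
$z\in K_\alpha^*$, and $\varphi^2=1$. The identity $\varphi(z+1)=\varphi(z)+1$
now makes each $z\neq0,-1$ a root of one of four quadratic polynomials, so
$q=|K_\alpha|$ is finite. Hence $\varphi$ is the identity or
$z\mapsto z^{\sqrt q}$, and $q-1$ divides $4$ or $2(\sqrt q+1)$ accordingly. This
forces $q\leq5$ or $q=9$, and all these values are already excluded. $\Box$

Fix an Iwahori subgroup $I\supset H$ as in Lemma \ref{rad}, with its filtration
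$(I_n)$. The following is an argument of Goursat type.

\begin{lemme}\label{gour}
For every factor $Y$ of $I$ and every $n\geq1$,
\[H\cap YI_n=(H\cap Y)(H\cap I_n).\]
\end{lemme}

This is clear for large $n$, when $I_n\subset H$. By descending induction it
suffices to prove
\[H\cap YI_n\subset(H\cap YI_{n+1})(H\cap I_n).\]
If $Y$ covers $V_n$, then $YI_n=YI_{n+1}$ and we are done. Otherwise
$YI_n/I_{n+1}=\overline Y\ltimes V_n$, where $\overline Y$ is the image of $Y$.
Let $\overline H$ be the image of $H\cap YI_n$. Then $W=\overline H\cap V_n$ is
the image of $H\cap I_n$. We must show that $v\in W$ whenever $gv\in\overline H$,
with $g\in\overline Y$ and $v\in V_n$.

Let $Y=I\cap U_\alpha(F)$. The product $\overline Y\ltimes V_n$ is direct, so
$gv\mapsto v$ induces a $P_T$-equivariant homomorphism $\overline H/W\to V_n/W$.
Its source embeds in $\overline Y$, whose composition factors as a group with
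operators are among $K_\alpha$ and $K_{2\alpha}$. By Lemma \ref{mod} neither is a
subquotient of $V_n$, so the homomorphism is trivial.

Let $Y=P_T$. Then $V_n$ is simple and nontrivial. If $v\neq1$, some $t\in P_T$
moves $v$, and $(gv)^{-1}t(gv)t^{-1}=v^{-1}tvt^{-1}$ is a nontrivial element of
$W$. Hence $W=V_n$. $\Box$

We can now prove the proposition. Let $h\in H$. We claim that for each $n$, $h$
is the ordered product of one element from each $H\cap Y$, followed by a
remainder in $H\cap I_n$. For $n=1$ this is Lemma \ref{gour} with $Y=P_T$. To
pass to $n+1$, let $Y$ cover $V_n$. The remainder lies in $H\cap YI_{n+1}$, so by
the lemma it is congruent modulo $I_{n+1}$ to an element of $H\cap Y\cap I_n$.
That element commutes with $I^+$ modulo $I_{n+1}$, and can be moved into the
factor $Y$. This proves the claim. The successive corrections tend to $1$, and
$H$ is closed, so in the limit $h$ is a product of elements of the $H\cap Y$.

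It remains to describe $H\cap U_\alpha(F)$. If $2\alpha\notin\Phi$, then
$u_\alpha^{-1}(H)$ is an open bounded subgroup of $F_\alpha$ stable under
$\chi_\alpha(P_T)$. By Lemma \ref{ring} it is a fractional ideal, necessarily
$\varpi^{f_H(\alpha)}\mathcal O_\alpha$. Suppose $2\alpha\in\Phi$ and
$u_\alpha(z)u_{2\alpha}(w)\in H$. Multiplying this element by its conjugate under
$(2\alpha)^\vee(-1)$ gives $u_{2\alpha}(2w)\in H$. By the first case
$u_{2\alpha}(w)\in H$, and so $u_\alpha(z)\in H$. Thus $u_\alpha^{-1}(H)$ is again
a group, and a fractional ideal as before. $\Box$

\section{Normal sets of affine roots}

Fix a point $o\in A$. We call a set $J$ of affine roots {\em normal} if:
\begin{itemize}
\item[(N0)] $J=\{\alpha+n\mid\alpha\in\Phi,\ n\geq f(\alpha)\}$ for some
$f:\Phi\to\mathbb Z$, and all elements of $J$ are positive at $o$;
\end{itemize}
and if, for every $a\in J$ and every affine root $c$ with $c(o)\geq0$:
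\begin{itemize}
\item[(N1)] $a+c\in J$ when $a+c$ is an affine root;
\item[(N2)] $a+2c\in J$ when $a+c$ is constant.
\end{itemize}

\begin{lemme}\label{normal}
The set $J_H$ of affine roots $a$ such that $X_a\subset H$ is normal.
\end{lemme}

Lemma \ref{rad} gives (N0). Given $a$ and $c$, choose an alcove $C$ with
$A\subset\overline C$ on which $c$ is positive; $a$ is positive on it too. By
Proposition \ref{dec} and the uniqueness of coordinates, the level of a
coordinate of an element of $H$ belongs to $J_H$. Since $X_c$ normalizes $H$,
Lemma \ref{comm} gives (N1).

Now let $a+c$ be constant, and let $\alpha$ be the gradient of $a$. If
$2\alpha\in\Phi$, then $2c$ is an affine root and (N1) applies. Otherwise we
compute in $SL_2$, as in \cite[Lemma 4.1]{co}. Take $u_\alpha(z)$ of level $a$ and
$u_{-\alpha}(w)$ of level $c$. As $v_F(zw)=a+c>0$, the element $\xi=1+zw$ is a
unit, and
\[u_{-\alpha}(w)\,u_\alpha(z)\,u_{-\alpha}(-w)
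=t\,u_\alpha(\xi z)\,u_{-\alpha}(-w^2z/\xi),\]
where $t\in P_T$ is the image of $\mathrm{diag}(\xi^{-1},\xi)$. This element lies
in $H$, and its last coordinate has level $a+2c$. $\Box$

\section{Cycles}

In this section $\Phi$ is any irreducible simply-laced root system, $o$ is a
point, and $J$ is a normal set. The scalar product satisfies $(\alpha,\alpha)=2$
for all roots. The scalar product of two affine functions means that of their
gradients. Thus the sum of two affine roots $u,v$ is an affine root if
$(u,v)=-1$, and a constant if $(u,v)=-2$. Set
\[\Pi_1=J,\qquad\Pi_0=\{c\mid c(o)\geq0\},\qquad\Pi_{-1}=\{-b\mid b\notin J\},\]
where $b$ and $c$ run over affine roots. A {\em term} is an affine root $u$
together with a {\em label} $i\in\{-1,0,1\}$ such that $u\in\Pi_i$. It is
{\em neutral} if $i=0$ and $u(o)=0$. In this language, normality becomes a rule
for adding terms.

\begin{lemme}\label{add}
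Let $u,v$ be terms with different labels $i,j$.
\begin{itemize}
\item[(a)] If $(u,v)=-1$, then $u+v$ is a non-neutral term of label $i+j$.
\item[(b)] Let $(u,v)=-2$. If $j=-i$, the constant $u+v$ is positive. If $j=0$,
then $u+2v\in\Pi_i$.
\end{itemize}
\end{lemme}

For the labels $1,0$, these are (N1) and (N2). For the labels $-1,0$, write
$u=-b$. If $b-v$ in case (a), or $b-2v$ in case (b), belonged to $J$, the same
rules would give $b\in J$. For the labels $1,-1$, write $v=-b$. If
$(b-u)(o)\geq0$, then $b=u+(b-u)$ belongs to $J$ by (N1) or (N0), which is false.
So $(u+v)(o)>0$. $\Box$

Consider a finite family $\rho$ of terms, repetitions allowed, whose sum is a
constant $\kappa(\rho)$. Its {\em degree} $d(\rho)$ is the sum of its labels. If
the degree is nonzero, its {\em slope} is
\[\mu(\rho)=\kappa(\rho)/d(\rho).\]
We call $\rho$ a {\em cycle} if it is nonempty and no proper nonempty subfamily
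has constant sum. A cycle is {\em pure} if its labels are all $1$ or all $-1$.

Every family with constant sum is a disjoint union of cycles, and a cycle has at
least two terms. Orthogonality to a cycle means orthogonality to all its terms.
Since their gradients add up to zero, a vector which is not orthogonal to a cycle
has negative product with one of its terms.

\begin{lemme}\label{pure}
Let $\rho$ be a cycle of degree $d$.
\begin{itemize}
\item[(a)] If $d=0$, then $\kappa(\rho)>0$, unless all the terms are neutral.
\item[(b)] Let $d\neq0$, and let $w$ be a vector not orthogonal to $\rho$. There
is a pure cycle not orthogonal to $w$, with the same slope as $\rho$, with degree
of the same sign, and with at most $|d|+1$ terms.
\end{itemize}
\end{lemme}

We use induction on the number of terms. If all labels are equal, then either
$\rho$ is pure, or the labels are $0$ and (a) follows by evaluating at $o$. If
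$\rho$ consists of two terms $u,v$ with different labels, we apply Lemma
\ref{add}(b). It gives (a) when the labels are opposite. When $v$ has label $0$,
it gives the pure cycle $(u,u+2v)$, of sum $2\kappa(\rho)$ and degree $2d$.

Suppose there are at least three terms and at least two labels. By minimality no
two terms have product $-2$. Choose a label which occurs, and let $\lambda$ be the
sum of the gradients of the terms carrying it. Then $\lambda$ is a nonzero element
of the root lattice, so $(\lambda,-\lambda)\leq-2$. As the other gradients add up
to $-\lambda$, there are at least two pairs of terms $\{u,v\}$ with different
labels and $(u,v)=-1$.

Replace one such pair by the term $u+v$. We get a shorter cycle with the same sum
and degree, containing a non-neutral term. It is orthogonal to $w$ only if $u$
and $v$ are precisely the terms of $\rho$ not orthogonal to $w$. That happens for
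at most one pair, so we can avoid it and apply the induction hypothesis. $\Box$

\begin{propo}\label{comp}
Let $\rho$ be a cycle of degree $d>0$ and $\rho'$ a cycle of degree $-d'<0$. Then
$\mu(\rho)\geq\mu(\rho')$, and the inequality is strict unless $\rho$ and $\rho'$
are orthogonal.
\end{propo}

{\em Non-orthogonal cycles.} Suppose some non-orthogonal pair satisfies
$\mu(\rho)\leq\mu(\rho')$. Applying Lemma \ref{pure}(b) to each cycle in turn, we
obtain such a pair with both cycles pure. Among pure pairs choose one with $d+d'$
minimal; $d$ and $d'$ are now the numbers of terms. For a family $\tau$ with
constant sum, put $e(\tau)=\kappa(\tau)-\mu(\rho)d(\tau)$. This is additive, and
$e(\rho)=0$, $e(\rho')\leq0$.

Choose $u$ in $\rho$ and $v$ in $\rho'$ with $(u,v)<0$. In the disjoint union of
$\rho$ and $\rho'$, replace $u,v$ by the term $c=u+v$ of label $0$ if $(u,v)=-1$,
and delete them if $(u,v)=-2$. By Lemma \ref{add}, the resulting nonempty family
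has $e\leq0$ and no neutral term. It therefore contains a cycle $\tau$ with
$e(\tau)\leq0$. This cycle has three properties.
\begin{itemize}
\item Its degree is nonzero, by Lemma \ref{pure}(a).
\item It is orthogonal to neither $\rho$ nor $\rho'$. If it contains $c$, this
follows from $(c,u)=(c,v)=1$. If not, it contains a term of each, since $\rho$
and $\rho'$ are cycles.
\item We have $2-d'\leq d(\tau)\leq d-2$. Indeed, if $d(\tau)\geq d-1$, then
$\tau$ consists of all the terms of $\rho$ other than $u$, and possibly $c$. Its
sum has the gradient of $-u$ or of $v$, and is not constant. The lower bound is
symmetric.
\end{itemize}
If $d(\tau)>0$, then $\mu(\tau)\leq\mu(\rho)$. Lemma \ref{pure}(b) turns $\tau$
into a pure cycle with at most $d-1$ terms, not orthogonal to $\rho'$, which can
replace $\rho$. If $d(\tau)<0$, then $\mu(\tau)\geq\mu(\rho)$, and we replace
$\rho'$ in the same way. In both cases the minimality of $d+d'$ is contradicted.

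{\em Orthogonal cycles.} Only the weak inequality remains. By Lemma \ref{pure}(b)
and the first part, we may suppose $\rho,\rho'$ pure and orthogonal.

Some root is orthogonal to neither. Indeed, since $\Phi$ is irreducible, we can
join a gradient of $\rho$ to a gradient of $\rho'$ by a shortest chain of roots
$\gamma_0,\dots,\gamma_n$ in which neighbors are not orthogonal. If $n\geq3$, the
root $\gamma_2-(\gamma_1,\gamma_2)\gamma_1$ is orthogonal to neither $\gamma_0$
nor $\gamma_3$, and shortens the chain. So $n=2$. Choose $g\in\Pi_0$ with
gradient $\gamma_1$.

We claim that the terms of $\rho$ can be numbered $u_1,\dots,u_d$ so that
\[(g+u_1+\dots+u_j,\,u_{j+1})=-1\qquad(0\leq j<d).\]
Suppose $u_1,\dots,u_j$ are chosen, with sum $\lambda$, so that $g+\lambda$ is an
affine root. Some remaining term has negative product with $g+\lambda$. For $j=0$
this holds by the choice of $g$. For $0<j<d$, the sum of the remaining terms has
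the gradient of $-\lambda$, which is nonzero, and $(g+\lambda,g+\lambda)=(g,g)$
gives
\[(g+\lambda,-\lambda)=-\tfrac12(\lambda,\lambda)<0.\]
The negative product is not $-2$, because the term is orthogonal to $\rho'$ and
$g+\lambda$ is not. This proves the claim.

Number the terms $v_1,\dots,v_{d'}$ of $\rho'$ in the same way, and extend both
sequences periodically. Starting from $g$, add $u_1,v_1,u_2,v_2,\dots$ in turn.
Since $\rho$ and $\rho'$ are orthogonal, each new term has product $-1$ with the
current sum. By Lemma \ref{add}(a), the sums lie alternately in $\Pi_1$ and
$\Pi_0$. After $2Ndd'$ steps we find
\[g(o)+N\big(d'\kappa(\rho)+d\kappa(\rho')\big)\geq0.\]
As $N$ is arbitrary, $d'\kappa(\rho)+d\kappa(\rho')\geq0$, which says that
$\mu(\rho)\geq\mu(\rho')$. $\Box$

\section{Proof of Theorem \ref{main}}

We return to an arbitrary irreducible $\Phi$, and identify $\mathcal A$ with its
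dual by an invariant scalar product.

\begin{propo}\label{thr}
Let $J$ be a normal set. There are $x\in A$, real numbers $0<r<r'$, and a subset
$\Phi_0$ cut out of $\Phi$ by a linear subspace, such that
\[J=\{a\mid a(x)\geq r'\}\cup
\{a\mid a(x)\geq r\text{ and the gradient of $a$ is in }\Phi_0\}.\]
\end{propo}

There are an irreducible simply-laced root system $\widehat\Phi$ and an
automorphism $\sigma$ of it such that $\mathcal A$ is the fixed space of $\sigma$
and $\Phi=\pi(\widehat\Phi)$, where $\pi$ is the average over the powers of
$\sigma$ \cite[Section 11]{st}. If $\Phi$ is simply-laced, take $\sigma=1$. For
$B_n,C_n,BC_n,F_4,G_2$, take diagram automorphisms of
$D_{n+1},A_{2n-1},A_{2n},E_6,D_4$ respectively. The affine roots of
$\widehat\Phi$ restrict onto those of $\Phi$, and those whose restriction is in
$J$ inherit (N0)--(N2). We apply the previous section to this $\sigma$-stable
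normal set.

{\em Choice of $r$, $r'$ and $\Phi_0$.} For each label and each gradient, keep
only the smallest term. This leaves a finite $\sigma$-stable set $E$ of terms,
and every term is obtained from one in $E$ by adding a nonnegative integer. The
cycles with terms in $E$ are pairwise incomparable elements of $\mathbb N^E$, so
they are finite in number by Dickson's lemma.

Some of them have positive degree, for instance two terms of label $1$ with
opposite gradients. Let $\mu$ be the least slope among those of positive degree.
By Lemma \ref{pure}(b), $\mu$ is an average of values at $o$ of elements of $J$,
so $\mu>0$. Every cycle $\rho$ with terms in $E$ satisfies
\[\kappa(\rho)\geq\mu\,d(\rho).\]
This holds by definition in positive degree, by Lemma \ref{pure}(a) in degree
zero, and by Proposition \ref{comp} in negative degree. Call $\rho$ {\em tight}
when equality holds.

Let $L$ be the span of the gradients occurring in tight cycles of negative
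degree. It is $\sigma$-stable, so $\pi$ preserves $L$ and $L^\perp$. By
Proposition \ref{comp}, tight cycles of positive degree are orthogonal to $L$.
For a small $\varepsilon$ with $0<\varepsilon<\mu$, set
\[\Phi_0=\Phi\cap L^\perp,\qquad r=\mu-\varepsilon,\qquad r'=\mu+\varepsilon.\]
For an affine root $u$ of gradient $\alpha\in\widehat\Phi$, put $\theta(u)=r$ if
$\pi(\alpha)\in\Phi_0$, and $\theta(u)=r'$ otherwise. Then $\theta=r$ on every
tight cycle of positive degree. Also $\theta=r'$ on every tight cycle of negative
degree, since there $\pi(\alpha)$ is a nonzero element of $L$.

{\em Choice of $x$.} For a term $u$ of label $i$, let $u^*=u-i\,\theta(u)$.
Consider the following system, indexed by $u\in E$:
\begin{equation}\label{sys}
u^*(x)\geq0\ \text{ if $u$ is neutral},\qquad u^*(x)>0\ \text{ otherwise.}
\end{equation}
By Motzkin's transposition theorem \cite[Chapter 7]{sch}, it has a solution
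unless some combination $\sum m_uu^*$ with $m_u\geq0$ is a negative constant, or
is zero with $m_u>0$ for a non-neutral $u$. The $(m_u)$ which give a constant form
a rational polyhedral cone. This cone is generated by its integer points, hence
by cycles. So it is enough to examine the sum of the $u^*$ over a cycle $\rho$.
\begin{itemize}
\item If $\rho$ is not tight, the sum tends to $\kappa(\rho)-\mu d(\rho)>0$ as
$\varepsilon\to0$. We fix $\varepsilon$ so that these finitely many sums are
positive.
\item If $\rho$ is tight and $d(\rho)\neq0$, the sum is $\varepsilon|d(\rho)|>0$.
\item If $\rho$ is tight and $d(\rho)=0$, all its terms are neutral by Lemma
\ref{pure}(a), and the sum is zero.
\end{itemize}
Thus (\ref{sys}) has solutions. They form a convex $\sigma$-stable set, so one of
them, $x$, lies in $\mathcal A$.

The inequalities (\ref{sys}) then hold for all terms, not only for those in $E$.
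Those of label $0$ say that each affine root has the same sign at $x$ as at $o$,
so $x\in A$. Those of labels $1$ and $-1$ say that $a(x)>\theta(a)$ for $a\in J$,
and $b(x)<\theta(b)$ for $b\notin J$. $\Box$

To return to the groups $G_{x,r}$ we use the argument of \cite[Lemma 6.1]{co}. It
does not require $\Phi$ to be irreducible, so it applies to Levi subgroups too.

\begin{lemme}\label{ball}
Let $I$ be the Iwahori subgroup of an alcove of $\mathcal A$ whose closure
contains $x$. A subgroup $N$ of $P_TU_{x,r}$ normalized by $I$ is contained in
$G_{x,r}$.
\end{lemme}

An affine root with $a(x)\geq r$ is nonnegative on $B(x,r)\cap\mathcal A$, and
$P_T$ fixes $\mathcal A$. So $N$, which lies in $G^0$, fixes
$B(x,r)\cap\mathcal A$, and hence all its translates under $I$. These cover
$B(x,r)$, because $\mathcal B=I\mathcal A$ and $I$ preserves $B(x,r)$. $\Box$

Now apply Proposition \ref{thr} to $J_H$, which is normal by Lemma \ref{normal}.
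Let $M\supset T$ be the Levi subgroup with $\Phi_M=\Phi_0$. Then $H$ contains
$U_{x,r'}$ and $U_{M,x,r}$. Proposition \ref{dec}, with the roots of $M$ placed
last, gives
\[H=(H\cap P_T)\,U_{x,r'}\,U_{M,x,r},\qquad H\cap M(F)=(H\cap P_T)\,U_{M,x,r}.\]
Let $I$ be as in Lemma \ref{rad}. The group $H\cap M(F)$ is normalized by
$I\cap M(F)$, so it lies in $M_{x,r}$ by Lemma \ref{ball}. If $M=G$, this is the
first case of the theorem. Otherwise, the same lemma applied to $P_{x,r'}$ gives
$U_{x,r'}\subset G_{x,r'}$. Since $P_T$ normalizes $U_{x,r'}$, we obtain
\[H=U_{x,r'}\,(H\cap M(F))\subset G_{x,r'}M_{x,r},\]
which is the second case. $\Box$

\section{The exceptional cases}

Suppose that (G1)--(G3) hold and that (G4) fails for a root $\alpha$. Then
$K_\alpha=K$, so $F_\alpha=F$ and $2\alpha\notin\Phi$. If $|K|=4$, then $\Phi$ is
simply-laced and the derived group of $G$ is split. If $|K|=9$, then
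$\chi_\alpha$ is an absolute root defined over $F$ which does not map $P_T$ onto
$K^*$. By Lang's theorem it is not a primitive character of $T$, so it is twice a
character. This forces type $C_n$, $n\geq1$, and $G=Sp_{2n}$ if $G$ is
semisimple. Conversely, split groups with $|K|=4$ and $Sp_{2n}$ with $|K|=9$
clearly violate (G4).

\begin{propo}\label{cex}
If (G1)--(G3) hold and (G4) fails, an Iwahori subgroup of $G(F)$ has an open
normal pro-nilpotent subgroup which satisfies neither pair of inclusions of
Theorem \ref{main}, even with $x$ in the closed alcove.
\end{propo}

The image of $P_T$ in $K^*$ under $\chi_\alpha$ has order $p+1$, so
$\chi_{-\alpha}\equiv\chi_\alpha^p$ modulo $\varpi$. Since $2\alpha\notin\Phi$,
some alcove $C$ contains a point $y$ with $\alpha(y)=\frac12$. Let $I$ be its
Iwahori subgroup. The abelian group $P_{y,1/2}/P_{y,1/2+}$ is centralized by
$I^+$, and the affine roots $\alpha$ and $1-\alpha$ contribute a summand
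$K_\alpha\oplus K_{-\alpha}$ to it. The subgroup
\[\{(z,z^p)\mid z\in K\}\]
of this summand is stable under $P_T$. Its inverse image $H$ is therefore open
and normal in $I$, and it is pro-nilpotent because it lies in $I^+$. The group
$H\cap P_T$ and the sets $X_a$ contained in $H$ all lie in $P_{y,1/2+}$, so they
do not generate $H$.

On the other hand, the Cartan integers of $\Phi$ are at most $2$ in absolute
value. So $x-\frac r2\beta^\vee\in B(x,r)$ for every root $\beta$, and an affine
root $a$ is nonnegative on $B(x,r)\cap\mathcal A$ only if $a(x)\geq r$. The fixer
in $G^0$ of a bounded subset of $\mathcal A$ with nonempty interior is generated
by $P_T$ and the $X_a$ with $a$ nonnegative on that subset
\cite[I.7.1 and I.7.4]{bt}. Hence $G_{x,r}\subset P_TU_{x,r}$ for all $x$ and $r$,
and likewise $M_{x,r}\subset P_TU_{M,x,r}$. Either pair of inclusions would thus
imply that $H$ is generated by $H\cap P_T$ and the $X_a$ it contains. Another
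choice of $S$ changes nothing, since $I$ is transitive on the apartments
containing $C$. $\Box$

The smallest examples are $SL_2$ over the unramified quadratic extensions of
$\mathbb Q_2$ and $\mathbb Q_3$. The step of \cite{co} which fails for them is
Proposition 3.2. There the roots are separated as $K$-valued characters, whereas
the subgroups to be decomposed are only additive, so that characters conjugate
under an automorphism of $K$ must be separated too.

Condition (G4) was used only to prove Proposition \ref{dec}. Without it, Theorem
\ref{main} still holds for every $H$ which admits that decomposition.

Finally, (G2) was used only in Lemma \ref{ring}, which is immediate when
$\chi_\alpha(P_T)=\mathcal O_\alpha^*$. For $p=2$ and $G$ semisimple, this equality
holds unless $G$ is a Weil restriction of $SL_2$, so (G2) can be dropped for all
other semisimple groups. For $SL_2$, perfectness is necessary: if $K$ is not
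perfect, the subgroup $\{(z^2,0)\mid z\in K\}$ gives a counterexample in the same
way as above.

\end{document}
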